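\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Classification of Exceptional Numbers\\
for Cyclic Codes and APN Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An odd integer $t\geq 3$ is exceptional if $x^t$ is almost perfect nonlinear
(APN) on infinitely many fields $\F_{2^n}$. Hernando and McGuire, completing
work of Janwa, McGuire and Wilson and of Jedlicka, showed that only the numbers
$2^i+1$ and $4^i-2^i+1$ are exceptional. We give a short proof of their main
theorem, and of the earlier cases as well. The curve attached to $t$ either has
a component of degree greater than $t/2$, which must be defined over $\F_2$, or
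splits into three curves whose degrees are the side lengths of a triangle. The
directions of the sides provide weights for Bezout's theorem, and the weighted
count excludes the second possibility for all other $t$.

\medskip
\noindent\emph{Keywords:} absolutely irreducible polynomial, cyclic code, APN
function.
\end{abstract}

\section{Introduction}

The Gold numbers $2^i+1$ and the Kasami--Welch numbers $4^i-2^i+1$, for
$i\geq 1$, together form the sequence
\[
3,\ 5,\ 9,\ 13,\ 17,\ 33,\ 57,\ 65,\ \ldots
\]
They are characterized by a property that can be phrased in terms of codes or in
terms of cryptographic functions; see \cite{Dillon} for the history. The known
proof of this characterization is spread over three papers
\cite{JMW,Jedlicka,HM}. Our purpose is to replace it by one short argument.

\subsection{Coding Theory}

For odd $t\geq 3$ and a generator $\omega$ of $\F_{2^n}^*$, let $C_n^t$ be the
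binary cyclic code of length $2^n-1$ with zeros $\omega$ and $\omega^t$. Its
words correspond to the subsets $A$ of $\F_{2^n}^*$ with
$\sum_{a\in A}a=\sum_{a\in A}a^t=0$. One calls $t$ \textbf{exceptional} if
$C_n^t$ has minimum distance $5$ for infinitely many $n$.

\subsection{Cryptography}

The function $x^t$ is APN on $\F_{2^n}$ if, for all $a,b\in\F_{2^n}$ with
$a\neq0$, the equation $(X+a)^t+X^t=b$ has at most two solutions in that field.
Here one calls $t$ \textbf{exceptional} if this holds for infinitely many $n$.

The Gold and Kasami--Welch numbers are classically known to be exceptional in
both senses \cite{Gold,Kasami,JW}. The converse was conjectured in \cite{JMW},
and its proof was finished by Hernando and McGuire \cite{HM}.

\begin{theorem}\label{classification}
An odd integer $t\geq3$ that is exceptional in either sense is a Gold number or
a Kasami--Welch number.
\end{theorem}

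\subsection{Summary of Paper}

Section~\ref{background} reduces Theorem~\ref{classification} to a statement
about a plane curve and compares our argument with earlier ones.
Section~\ref{tools} describes the singular points of the curve and proves the
weighted Bezout count, Lemma~\ref{triangle}. Section~\ref{earlier} treats the
exponents covered by \cite{JMW,Jedlicka}. Section~\ref{main} proves the main
theorem of \cite{HM}, which is Theorem~\ref{maintheorem} below.
Section~\ref{example} works out an example.

The proof of Theorem~\ref{maintheorem} consists of Section~\ref{tools} and one
paragraph of Section~\ref{main}. It does not use Section~\ref{earlier}.

\section{Background}\label{background}

\subsection{The Curve}

Put
\[
f_t=x^t+y^t+z^t+(x+y+z)^t,\qquad g_t=\frac{f_t}{(x+y)(x+z)(y+z)} .
\]
Both are forms over $\F_2$. Points and factorizations are taken over
$\overline{\F}_2$, so an irreducible factor always means an absolutely
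irreducible one. We prove the following.

\begin{theorem}\label{factor}
If the odd integer $t\geq3$ is neither a Gold nor a Kasami--Welch number, then
$g_t$ has an absolutely irreducible factor that is defined over $\F_2$ and has
degree greater than $t/2$.
\end{theorem}

Without the bound on the degree, this is Conjecture $3'$ of \cite{HM}. The
passage to exceptional numbers is standard \cite{JW}.

\begin{proposition}
Theorem~\ref{factor} implies Theorem~\ref{classification}.
\end{proposition}

\begin{proof}
Let $h$ be the factor and $D>1$ its degree. By the Weil bound for absolutely
irreducible, possibly singular, projective plane curves \cite{AP}, the curve
$h=0$ has at least $2^n+1-(D-1)(D-2)2^{n/2}$ points over $\F_{2^n}$. At most
$3D$ of them lie on the lines $x=y$, $x=z$, $y=z$. So for all large $n$ there
are distinct $x,y,z\in\F_{2^n}$ with $f_t(x,y,z)=0$. The four distinct elements
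$x,y,z,x+y+z$ all solve $(X+x+y)^t+X^t=x^t+y^t$, and the nonzero ones among them
form a word of weight $3$ or $4$ in $C_n^t$.
\end{proof}

\noindent\textbf{Notation.} From now on
\[
t=q\ell+1,\qquad q=2^i\geq2,\qquad \ell\geq3\text{ odd},\qquad d=\gcd(\ell,q-1).
\]
The Gold numbers, which have $\ell=1$, are thereby excluded. The Kasami--Welch
numbers are those with $\ell=q-1$.

\subsection{Earlier Work}

The table shows where each case was first settled.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Case & First proof & Proof here\\
\hline\hline
$q=2$ & Janwa--McGuire--Wilson \cite{JMW} & Section~\ref{earlier}\\
\hline
$q\geq4$, $d<\ell$ & Jedlicka \cite{Jedlicka} & Section~\ref{earlier}\\
\hline
$d=\ell\neq q-1$ & Hernando--McGuire \cite{HM} & Section~\ref{main}\\
\hline
\end{tabular}
\end{center}

All of these proofs, and ours, follow the strategy of \cite{JMW}: components
must meet, by Bezout's theorem, and they can meet only at singular points.
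Jedlicka groups the components of $g_t$ into two curves. If no component is
defined over $\F_2$, the product of the two degrees can be made at least
$\frac29(\deg g_t)^2$; see \cite[Section 4]{Leducq} for an account. The case
$d=\ell$ leaves no room for the loss from $\frac14$ to $\frac29$. Hernando and
McGuire overcome this by factoring $g_t$ over $\F_2$, splitting each factor into
conjugates, and combining Bezout counts within and between the conjugacy
classes. They arrive at the inequality $(\deg g_t)^2\leq\sum_P m_P(g_t)^2$, and
refute it using a table of three types of singular point.

We obtain an inequality of the same shape from a single identity, by grouping
the components into three curves and attaching weights. This removes the
conjugacy classes and the optimization over them. Moreover, the argument is not
disturbed by the three rational lines in $f_t$. We can therefore work with $f_t$
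itself, all of whose singular points look alike when $d=\ell$, and the division
into types disappears too. The same identity also handles Jedlicka's case.

The local facts that we need are not new, but we prove all of them. The singular
points and the expansion in Lemma~\ref{expansion} come from \cite{JW,JMW}, and
the pairing in Lemma~\ref{points} comes from \cite{HM}. Bounds like that of
Lemma~\ref{local} belong to Jedlicka's method; compare
\cite[Section 3]{Leducq}. Our contribution is Lemma~\ref{triangle} and its use.
Replacing a two-way split by unit vectors is a device familiar from the maximum
cut problem \cite{GW}, and the lemma is in the spirit of the Hodge index
theorem, though it relies on neither. For finer results on the components, which
we do not use, see \cite{Ferard} and the monodromy computations of \cite{KT}.

\section{Singularities and Bezout's Theorem}\label{tools}

Expand a curve $u$ in affine coordinates centred at a point $P$. The nonzero
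homogeneous part of lowest degree is the \emph{tangent cone}, and its degree is
the multiplicity $m_P(u)$. The tangent cone of a product is the product of the
tangent cones. A singular point is \emph{ordinary} if the tangent cone there has
no repeated factor.

\subsection{The Singular Points}

For odd $m\geq1$ let
\[
S_m=\{(\alpha:\beta:1)\ \mid\ \alpha^m=\beta^m=(\alpha+\beta+1)^m=1\}.
\]

\begin{lemma}\label{points}
The set of singular points of $f_t$ is $S_\ell$, and $|S_m|\leq m^2-m+1$ for
every odd $m$. In particular $f_t$ has no repeated factor.
\end{lemma}

\begin{proof}
With $w=x+y+z$, the partial derivatives of $f_t$ are $(x^\ell+w^\ell)^q$,
$(y^\ell+w^\ell)^q$ and $(z^\ell+w^\ell)^q$. Their common zeros are exactly the
points of $S_\ell$. These lie on $f_t$ by Euler's identity, since $t$ is odd.

In $S_m$ there are at most $m$ points with $\alpha=1$. For each of the $m-1$
other values of $\alpha$, the admissible $\beta$ fall into pairs
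$\{\beta,\alpha+\beta+1\}$. Their number is thus even, and so at most $m-1$.
Hence $|S_m|\leq m+(m-1)^2$. Finally, a repeated factor would give infinitely
many singular points.
\end{proof}

Fix $P=(\alpha:\beta:1)\in S_\ell$ and put $\lambda=\alpha+\beta+1$, so that
$\alpha+\beta+\lambda=1$.

\begin{lemma}\label{expansion}
We have $f_t(\alpha+X,\beta+Y,1)=F_q+F_{q+1}+(\text{terms of higher degree})$,
where
\begin{equation}\label{forms}
F_e=\alpha\Bigl(\frac X\alpha\Bigr)^e+\beta\Bigl(\frac Y\beta\Bigr)^e
+\lambda\Bigl(\frac{X+Y}\lambda\Bigr)^e\qquad(e=q,\ q+1).
\end{equation}
The form $F_{q+1}$ is nonzero and has no repeated factor. If $P\in S_d$, then
$F_q=0$, so $P$ is an ordinary point of multiplicity $q+1$.
\end{lemma}

\begin{proof}
If $c^\ell=1$, then since $\ell$ is odd,
\[
(c+cs)^t=c(1+s)(1+s^q)^\ell\equiv c(1+s+s^q+s^{q+1})\pmod{s^{2q}}.
\]
Add these expansions for $(c,cs)=(\alpha,X),(\beta,Y),(\lambda,X+Y)$, and add
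$1$. The constant and linear terms cancel, and $2q>q+1$, which gives
\eqref{forms}.

The partial derivatives of $F_{q+1}$ are $(X/\alpha+(X+Y)/\lambda)^q$ and
$(Y/\beta+(X+Y)/\lambda)^q$. At a common zero, $X/\alpha$, $Y/\beta$ and
$(X+Y)/\lambda$ have a common value $s$, and then
$s=s(\alpha+\beta+\lambda)=X+Y+(X+Y)=0$. So the only common zero is $(0,0)$,
which proves the assertion about $F_{q+1}$. If $P\in S_d$, then
$\alpha^{q-1}=\beta^{q-1}=\lambda^{q-1}=1$, and $F_q=X^q+Y^q+(X+Y)^q=0$.
\end{proof}

\subsection{Bezout's Theorem}

Let $u,v$ be projective plane curves without a common component, and write
$I(P,u,v)$ for their intersection number at $P$. We use the following standard
facts \cite[Sections 3.3 and 5.3]{Fulton}.
\begin{itemize}
\item[(B1)] $\sum_P I(P,u,v)=\deg u\cdot\deg v$.
\item[(B2)] $I(P,u,v)=m_P(u)m_P(v)$ if the tangent cones of $u$ and $v$ at $P$
are coprime.
\item[(B3)] In affine coordinates, $I(P,u,v)$ is unchanged if we add a multiple
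of $u$ to $v$, or multiply $v$ by a polynomial that does not vanish at $P$.
\end{itemize}

Call an irreducible factor of $f_t$ \emph{large} if its degree exceeds $t/2$.

\begin{lemma}\label{descent}
A large factor of $f_t$ divides $g_t$ and, after scaling, is defined over
$\F_2$.
\end{lemma}

\begin{proof}
Scale the factor $h$ so that one coefficient is $1$. Squaring every coefficient
gives another large factor. There is no room for two, so the new factor equals
$h$, and the coefficients lie in $\F_2$. As $h$ is not linear, it divides $g_t$.
\end{proof}

It therefore suffices to find a large factor. The next lemma says what happens
if there is none.

\begin{lemma}\label{triangle}
Suppose that $f_t$ has no large factor. Then there are a factorization
$f_t=u_1u_2u_3$ and complex numbers $\eps_1,\eps_2,\eps_3$ of modulus $1$ such
that
\begin{equation}\label{count}
t^2=\sum_{P\in S_\ell}W_P,\qquad\text{where}\quad
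W_P=\sum_{1\leq j<k\leq3}|\eps_j-\eps_k|^2\,I(P,u_j,u_k).
\end{equation}
At an ordinary point, $W_P\leq m_P(f_t)^2$.
\end{lemma}

\begin{proof}
Multiply the irreducible factors of $f_t$ together one at a time. Let $u_2$ be
the factor that first takes the degree of the product past $t/2$. Let $u_1$ be
the product of the earlier factors and $u_3$ that of the later ones. The degrees
$t_j=\deg u_j$ add up to $t$, and each is less than $t/2$ because $t$ is odd.
They are therefore the side lengths of a triangle. Walking round this triangle
in the complex plane gives numbers $\eps_j$ of modulus $1$ with
\[
\eps_1t_1+\eps_2t_2+\eps_3t_3=0 .
\]
Since $|\eps_j-\eps_k|^2=2-2\operatorname{Re}(\eps_j\overline{\eps_k})$, all
real numbers $a_1,a_2,a_3$ satisfy
\begin{equation}\label{identity}
\sum_{j<k}|\eps_j-\eps_k|^2a_ja_k
=(a_1+a_2+a_3)^2-|\eps_1a_1+\eps_2a_2+\eps_3a_3|^2 .
\end{equation}

First take $a_j=t_j$. The right side is $t^2$. By Lemma~\ref{points} the $u_j$
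are pairwise coprime and meet only in $S_\ell$, so by (B1) the left side is
$\sum_{P\in S_\ell}W_P$.

Now take $a_j=m_P(u_j)$, with $P$ ordinary. The tangent cones of the $u_j$ at
$P$ are pairwise coprime, so by (B2) the left side is $W_P$. The right side is
at most $m_P(f_t)^2$.
\end{proof}

\section{The Case $\gcd(\ell,2^i-1)<\ell$}\label{earlier}

In this case we must also consider the singular points outside $S_d$.

\begin{lemma}\label{local}
Let $P\in S_\ell\setminus S_d$, and let $f_t=u_1u_2u_3$ be any factorization. At
most two of the $u_j$ vanish at $P$. If two do, then their intersection number
at $P$ is $q$, and $F_q$ and $F_{q+1}$ have a common linear factor.
\end{lemma}

\begin{proof}
By \eqref{forms}, $F_q=L^q$ for a linear form $L$. If $L=0$, then
$\alpha^{q-1}$, $\beta^{q-1}$ and $\lambda^{q-1}$ have a common value $c$. Then
$1=(\alpha+\beta+\lambda)^q=c(\alpha+\beta+\lambda)=c$, so $P\in S_d$. Hence
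$L\neq0$, and the tangent cone of each $u_j$ is a constant times a power of $L$.

The form $F_{q+1}$ is a sum of three products, each containing two of these
tangent cones. If all the $u_j$ vanished at $P$, then $L^2$ would divide
$F_{q+1}$, contrary to Lemma~\ref{expansion}.

Suppose that exactly two vanish, say $u_1$ and $u_2$. Put $u=u_1$ and
$v=u_2u_3$, so that $I(P,u_1,u_2)=I(P,u,v)$ by (B3). After scaling,
\[
u=L^a+U+\cdots,\qquad v=L^b+V+\cdots,
\]
where $a,b\geq1$, $a+b=q$, and $U,V$ are the parts of degrees $a+1$ and $b+1$.
Then $F_{q+1}=L^aV+L^bU$ is divisible by $L$. It is not divisible by $L^2$, so
after possibly exchanging $u$ and $v$ we have $a=1$ and $b=q-1$. As $q-1$ is
odd, the tangent cone of $v+u^{q-1}$ is $V+L^{q-2}U=F_{q+1}/L$, which has degree
$q$ and is coprime to $L$. By (B3) and (B2), $I(P,u,v)=I(P,u,v+u^{q-1})=q$.
\end{proof}

\begin{theorem}\label{smallgcd}
If $d<\ell$, then $g_t$ has an absolutely irreducible factor that is defined
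over $\F_2$ and has degree greater than $t/2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{descent} it is enough to find a large factor.

\emph{Case $q\geq4$.} Suppose there is none, and apply Lemma~\ref{triangle}. On
$S_d$ we have $W_P\leq(q+1)^2$ by Lemma~\ref{expansion}. On
$S_\ell\setminus S_d$ we have $W_P\leq4q\leq q^2$ by Lemma~\ref{local}. So
Lemma~\ref{points} gives
\[
(q\ell+1)^2\leq q^2(\ell^2-\ell+1)+(2q+1)(d^2-d+1),
\]
which rearranges to
\[
(\ell-1)\,q\,(q+2)\leq d(d-1)(2q+1).
\]
But $\ell-1\geq2d$, because $d$ is a proper divisor of the odd number $\ell$,
and also $q>d$. The left side is thus greater than $d^2(2q+4)$, a contradiction.

\emph{Case $q=2$.} We show that $g_t$ is irreducible, which suffices because
$t-3>t/2$. Suppose that $g_t=u_1u_2$ with both factors nonconstant, and put
$u_3=(x+y)(x+z)(y+z)$. By (B1), $u_1$ and $u_2$ meet at some
$P=(\alpha:\beta:1)\in S_\ell$. Here $S_d=\{(1:1:1)\}$, and at that point $f_t$
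and $u_3$ both have multiplicity $3$. So $P\notin S_d$.

By Lemma~\ref{local}, $u_3(P)\neq0$, which says that none of
$\alpha,\beta,\lambda$ equals $1$. By the same lemma, $F_2$ and $F_3$ have a
common zero $(X,Y)\neq(0,0)$. Put $s_1=X/\alpha$, $s_2=Y/\beta$ and
$s_3=(X+Y)/\lambda$. Then
\[
\alpha s_1^e+\beta s_2^e+\lambda s_3^e=0\qquad(e=1,2,3),
\]
trivially for $e=1$ and by \eqref{forms} for $e=2,3$. Collect the terms with
equal nonzero $s_j$; there is at least one such group. By the Vandermonde
determinant, the coefficients in each group add up to $0$. However, each of
$\alpha,\beta,\lambda$ is nonzero, the sum of any two is $1$ plus the third and
so is nonzero, and the sum of all three is $1$. This is a contradiction.
\end{proof}

\section{Main Result: The Case $\gcd(\ell,2^i-1)=\ell$}\label{main}

\begin{theorem}\label{maintheorem}
Let $t=2^i\ell+1$, where $\ell\geq3$ divides $2^i-1$ and $\ell\neq2^i-1$. Then
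$g_t$ has an absolutely irreducible factor that is defined over $\F_2$ and has
degree greater than $t/2$.
\end{theorem}

\begin{proof}
Here $d=\ell$. By Lemmas~\ref{points} and~\ref{expansion}, $f_t$ has at most
$\ell^2-\ell+1$ singular points, all ordinary of multiplicity $q+1$. If there
were no large factor, Lemma~\ref{triangle} would give
\begin{equation}\label{final}
t^2\leq(\ell^2-\ell+1)(q+1)^2 .
\end{equation}
But $\ell$ is a proper divisor of $q-1$, so $2\ell<q$, and therefore
\[
t^2-(\ell^2-\ell+1)(q+1)^2=(\ell-1)\bigl(q(q-2\ell)+2q-\ell\bigr)>0 .
\]
So $f_t$ has a large factor, and Lemma~\ref{descent} applies.
\end{proof}

Theorems~\ref{smallgcd} and~\ref{maintheorem} cover every odd $t\geq3$ other
than the Gold and Kasami--Welch numbers. This proves Theorem~\ref{factor}, and
with it Theorem~\ref{classification}. Setting $z=1$ gives the same statements
for the affine polynomial $g_t(x,y,1)$ used in \cite{HM}.

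\section{An Example}\label{example}

The Kasami--Welch number $t=13$, with $q=4$ and $\ell=3$, shows how little room
there is in \eqref{final}, which reads $169\leq175$. It also gives a check on
Lemma~\ref{triangle}.

The form $g_{13}$ is a product of two quintics $u_1,u_2$ \cite{JW}. Let $u_3$ be
the product of the three lines, so that the triangle has sides $5,5,3$ and
$\eps_1+\eps_2=-\frac35\eps_3$. The seven singular points of $f_{13}$ are
ordinary of multiplicity $5$. The point $(1:1:1)$ lies on all three lines, and
each of the others lies on exactly one. Since $u_1$ and $u_2$ meet $25$ times,
the multiplicities of $(u_1,u_2,u_3)$ must be $(1,1,3)$ at the first point and
$(2,2,1)$ at the other six. By \eqref{identity},
\[
\sum_PW_P=\Bigl(25-\frac{144}{25}\Bigr)+6\Bigl(25-\frac1{25}\Bigr)=169,
\]
in agreement with \eqref{count}.

Finally, Theorem~\ref{factor} cannot be strengthened to say that $g_t$ is itself
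irreducible: Hernando and McGuire \cite[Section 6]{HM} found a factor of degree
$10$ in $g_{205}$.

\end{document}
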